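\documentclass[11pt]{amsart}

\usepackage{times,bbm}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\Cc{{\mathcal C}_c^+}
\def\Chi{\mathbbm{1}}
\def\eps{\varepsilon}
\def\HH{{\mathbb H}}
\def\I{\mathcal I}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\XX{{\mathbb X}}

\begin{document}

\title{Random polarizations without estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burchard and Fortier
on the almost sure convergence of independent random polarizations
to the symmetric decreasing rearrangement, on the sphere,
in Euclidean space, and in hyperbolic space.
Their estimate for the expected progress in one step
is replaced by a covering argument that involves no geometry.
It produces one cluster point that is fixed by all polarizations
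at once, and this cluster point is the limit.
The same argument proves their second theorem, on
i.i.d.~polarizations drawn from small sets.
\end{abstract}
\maketitle

\section{Introduction}

Polarization sorts the values of a function in pairs: of the
two values at a point and its mirror image, the larger one
is placed closer to the origin. The effect of so simple an
operation on a geometric functional is often easy to
determine. To deduce a sharp inequality, such as the
isoperimetric inequality on the sphere, one needs to know that
repeated polarization can approximate the symmetric decreasing
rearrangement~\cite{BT,Ben,BS}.

This paper concerns approximation by random sequences.
Let $S_{W_1\dots W_n}f$ be the function obtained from $f$ by
$n$ polarizations with independent random parameters.
Burchard and Fortier~\cite{BF} proved that
\begin{equation}\label{eq:as}
\lim_{n\to\infty}\|S_{W_1\dots W_n}f-f^*\|_\infty=0
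\quad\mbox{almost surely}\,,
\end{equation}
provided that certain series of probabilities diverge.
Their condition allows the distribution of $W_n$ to
degenerate as $n$ grows, and their proof controls this
degeneration with a lower bound on the expected
improvement in each step.

We show that no such bound is needed. The divergence condition
alone forces the sequence to have a cluster point at which,
in the limit, every polarization gets tried. Since a monotone
functional is constant on cluster points, none of these polarizations
can have any effect, and so the cluster point is symmetric decreasing.
This recovers both convergence theorems for polarizations
in~\cite{BF} under their original hypotheses. It does not recover
the rates of convergence that are also obtained there.

\section{Main results}

Throughout, $\XX$ is one of the spaces $\SS^d$, $\RR^d$, $\HH^d$,
with its distance $d(x,y)$, its volume $m$, and an origin $o$.
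We write $|x|=d(x,o)$, use $B_\rho(x)$ for open balls,
and abbreviate $B_\rho=B_\rho(o)$.
The nonnegative, compactly supported continuous functions
form the space $\Cc(\XX)$, which carries the uniform distance.

A function $g$ is {\bf symmetric decreasing} if $g(a)\ge g(b)$
whenever $|a|\le|b|$. The {\bf symmetric decreasing rearrangement}
of $f\in\Cc(\XX)$ is
$$
f^*(x)=\int_0^\infty \Chi_{\{f>t\}^*}(x)\,dt\,,
$$
where $A^*$ is the open ball about $o$ with the same volume as $A$
(the whole sphere, if $A\subset\SS^d$ has full volume).
We read off from this formula that $f^*$ depends only on the
volumes of the level sets of $f$, that $f^*=f$ if $f$ is symmetric
decreasing, and that $f\le g+\eps$ implies $f^*\le g^*+\eps$
for $\eps\ge 0$.

Any two distinct points of $\XX$ are exchanged by a unique
{\bf reflection}, which depends continuously on them.
It is an isometric involution whose fixed set, the
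{\bf mirror}, consists of the points equidistant from the two.
We label the reflections that move the origin by the points of
$\Omega=\XX\setminus\{o\}$, letting $\sigma_\omega$ be the
one that exchanges $o$ with $\omega$. Its mirror is the
intersection of the closed half-spaces
$$
H^+_\omega=\{x:|x|\le|\sigma_\omega x|\}\,,\qquad
H^-_\omega=\{x:|x|\ge|\sigma_\omega x|\}\,.
$$
The corresponding {\bf polarization} is
\begin{equation}\label{eq:def-S}
S_\omega f(x)=
\begin{cases}
\max\{f(x),f(\sigma_\omega x)\}\,, & x\in H^+_\omega\,,\\
\min\{f(x),f(\sigma_\omega x)\}\,, & x\in H^-_\omega\,,
\end{cases}
\end{equation}
and $S_{\omega_1\dots\omega_n}$ stands for
$S_{\omega_n}\circ\dots\circ S_{\omega_1}$.
Since $S_\omega$ only exchanges values between mirror images,
it preserves the volumes of level sets. It fixes symmetric decreasing
functions, and $f\le g+\eps$ implies $S_\omega f\le S_\omega g+\eps$.
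Thus
\begin{equation}\label{eq:basic}
\begin{gathered}
(S_\omega f)^*=f^*\,,\qquad
\|f^*-g^*\|_\infty\le\|f-g\|_\infty\,,\\
\|S_\omega f-S_\omega g\|_\infty\le\|f-g\|_\infty\,.
\end{gathered}
\end{equation}

A {\bf random polarization} $S_W$ is determined by a random point
$W\in\Omega$. In~\cite{BF}, this point is recorded through its
normal coordinates $(r,u)\in[0,\infty)\times\SS^{d-1}$ about $o$,
with $r=0$ (and $r>\pi$ on the sphere) having probability zero.
The following is~\cite[Theorem 2.1]{BF}.

\begin{thm}[Independent polarizations]\label{thm:main}
Let $W_1,W_2,\dots$ be independent random points in $\Omega$.
Assume that
\begin{equation}\label{eq:hyp}
\sum_{n=1}^\infty P\bigl(d(\sigma_{W_n}a_n,b_n)<\rho\bigr)=\infty
\end{equation}
whenever $\rho>0$ and $\{a_n\}$, $\{b_n\}$ are bounded sequences
in $\XX$ with $|b_n|\ge|a_n|+2\rho$. Then
\begin{equation}\label{eq:conclusion}
P\Bigl(\,\lim_{n\to\infty}\|S_{W_1\dots W_n}f-f^*\|_\infty=0
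\quad\forall f\in\Cc(\XX)\Bigr)=1\,.
\end{equation}
\end{thm}

When the $W_n$ share one distribution, far fewer reflections suffice.
Call $u\in\SS^{d-1}$ a {\bf limiting direction}
of a set $\Gamma\subset\Omega$, if $\Gamma$ contains points
with normal coordinates $(r_k,u_k)\to(0,u)$. Each
direction $u$ defines a {\bf folding map} on $\SS^{d-1}$ by
$$
\tau_u v=v-2\max\{\langle v,u\rangle,0\}\,u\,.
$$
We say that $G\subset\SS^{d-1}$ has {\bf dense orbits} if
$\{\tau_{u_n}\dots\tau_{u_1}v: n\ge0,\ u_i\in G\}$
is dense in $\SS^{d-1}$ for every $v\in\SS^{d-1}$;
such sets are studied in~\cite{BCD}.
The next statement is~\cite[Theorem 2.2]{BF}.

\begin{thm}[I.i.d.~polarizations]\label{thm:iid}
Let $W_1,W_2,\dots$ be independent random points in $\Omega$
with a common distribution $\mu$. If the set of limiting directions
of the support of $\mu$ has dense orbits, then
Eq.~\eqref{eq:conclusion} holds.
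\end{thm}

\section{Related work and outline of the proofs}

Approximation by polarizations traditionally rests on two facts:
the polarizations of a function stay in a compact set, and a suitable
integral changes strictly under every polarization that changes the function.
We learn this from Baernstein and Taylor~\cite{BT};
see also~\cite{Ben,BS}. Van Schaftingen~\cite{VS-explicit} used
the two facts to show that, for an explicit sequence built
from repeated blocks, every cluster point is fixed by all
polarizations. The deterministic part of our proof follows his
reasoning, which is an instance of LaSalle's invariance principle.

The study of random sequences began with Mani-Levitska's theorem on
Steiner symmetrizations of convex bodies~\cite{Mani}.
Van Schaftingen~\cite{VS-random} treated random polarizations by showing
that they imitate long stretches of a convergent sequence; he requires
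the probabilities in Eq.~\eqref{eq:hyp} to stay away from zero.
Vol\v{c}i\v{c}~\cite{Volcic} considered Steiner symmetrizations in
uniformly distributed directions. He showed by compactness that,
away from the ball, the moment of inertia drops by a fixed amount
with a fixed probability, and concluded with the Borel-Cantelli lemma.
Among the probabilistic arguments, his is the closest to ours.

Burchard and Fortier work with the moment
$$
\I(f)=\int_\XX f(x)\,|x|\,dm(x)\,.
$$
Their proof of Theorem~\ref{thm:main} centers on a lower bound for the
expected drop of $\I$ in terms of
$\|f-f^*\|_\infty$~\cite[Lemma 4.2]{BF}. They locate two misplaced
points by comparing level sets of $f$ and $f^*$, and separate
them using that $f^*$ inherits the modulus of continuity of $f$
(a form of the isoperimetric inequality). They then integrate
over a small ball, and sum the resulting conditional expectations
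along the sequence. Theorem~\ref{thm:iid} requires a second lower bound,
which they obtain by compactness.
Dekeyser and Van Schaftingen~\cite{DVS} turned the summation into an
abstract criterion and applied it to Markov processes. Their criterion
assumes that the worst-case expected drops are not summable, so
the lower bound must still be supplied to reach Theorem~\ref{thm:main}.
The recent topological criteria of Kipp and Sagmeister~\cite{KS}
concern i.i.d.~operations on convex bodies.

We keep the functional $\I$, but never estimate its drop or take its
expectation. Set $F_n=S_{W_1\dots W_n}f$, and consider the
{\em pairs} $(F_{n-1},W_n)$, formed by the current function and the
polarization about to be applied to it. Since $\I(F_n)$ converges,
each cluster point $(g,\omega)$ of these pairs satisfies $S_\omega g=g$.
If $\{W_n\}$ is dense, then every $\omega$ occurs with some $g$.
This is not enough, as there are dense sequences for which convergence
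fails~\cite[Proposition 6.1b]{BF}. The new step,
Lemma~\ref{lem:cluster}, reverses the quantifiers: almost surely,
{\em some $g$ occurs with every $\omega$}. This one lemma replaces both
lower bounds and the summation. The rearrangement $f^*$ enters only
after convergence has been proved, to name the limit;
we need not even know beforehand that it is continuous.

\section{Almost sure convergence}

The first two lemmas are the classical facts mentioned above;
we include their proofs. For $L\ge 1$, let $K_L$ be the set of
$L$-Lipschitz functions $g$ on $\XX$ with $0\le g\le L\Chi_{B_L}$.
It is compact by the Arzel\`a-Ascoli theorem,
and $\I$ is continuous on it.

\begin{lem}[Invariance of $K_L$]\label{lem:K}
The map $(g,\omega)\mapsto S_\omega g$ sends $K_L\times\Omega$
continuously into $K_L$.
\end{lem}

\begin{proof}
The bounds on $g$ persist because $S_\omega$ preserves order and
fixes $0$ and $L\Chi_{B_L}$. On each half-space, $S_\omega g$ is a maximum
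or minimum of two $L$-Lipschitz functions. It is therefore
$L$-Lipschitz on $\XX$, since a shortest path from one half-space to
the other meets the mirror. The two formulas in Eq.~\eqref{eq:def-S}
are continuous in $(g,\omega,x)$ and apply on closed sets, so
$S_\omega g(x)$ is jointly continuous. The continuity is uniform
in $x$ because the closure of $B_L$ is compact.
\end{proof}

\begin{lem}[Monotonicity of $\I$]\label{lem:I}
If $g\in K_L$ and $\omega\in\Omega$, then $\I(S_\omega g)\le\I(g)$,
with equality only if $S_\omega g=g$.
\end{lem}

\begin{proof}
The difference $h=S_\omega g-g$ is continuous, odd under
$\sigma_\omega$, and nonnegative on $H^+_\omega$. Hence
$$
\I(g)-\I(S_\omega g)
=\int_{H^+_\omega}h(x)\,\bigl(|\sigma_\omega x|-|x|\bigr)\,dm(x)\ge0\,.
$$
The second factor is positive off the mirror, so equality forces $h=0$.
\end{proof}

All of the probability in the proofs is contained in the next lemma.

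\begin{lem}[A common cluster point]\label{lem:cluster}
Let $W_1,W_2,\dots$ be independent random points in $\Omega$, and let
$\Gamma\subset\Omega$ be non-empty. Assume that
\begin{equation}\label{eq:min}
\sum_{n=1}^\infty\ \min_{1\le j\le k}P(W_n\in U_j)=\infty
\end{equation}
for every finite family of open sets $U_1,\dots,U_k\subset\Omega$
that each meet $\Gamma$. For $n\ge 0$, let $F_n$ be a measurable function
of $W_1,\dots,W_n$ with values in a compact metric space $K$.
Then, almost surely, there exists $g\in K$ such that
$(g,\omega)$ is a cluster point of $\{(F_{n-1},W_n)\}_{n\ge1}$
for every $\omega\in\Gamma$.
\end{lem}

\begin{proof}
Fix countable bases of open sets for $K$ and $\Omega$. A {\em box} is a
product $V\times U$ of basic sets where $U$ meets $\Gamma$.
A {\em barrier} is a finite union of boxes $V_j\times U_j$
where the $V_j$ cover $K$.

Consider one barrier. Whatever the values of $W_1,\dots,W_{n-1}$, the
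point $F_{n-1}$ lies in some $V_j$. By independence, the conditional
probability that $(F_{n-1},W_n)$ lands in the barrier is therefore at least
$p_n=\min_j P(W_n\in U_j)$. The probability of avoiding the barrier for
all $n\ge N$ is at most $\prod_{n\ge N}(1-p_n)$, which vanishes by
Eq.~\eqref{eq:min}. As there are only countably many barriers,
almost surely each of them is visited infinitely often.

Fix such an outcome. If the claim failed, then every $g\in K$ would lie
in the first factor of a box that is visited only finitely often.
By compactness, finitely many of these boxes would form a barrier,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check Eq.~\eqref{eq:min} for $\Gamma=\Omega$.
Given non-empty open sets $U_1,\dots,U_k\subset\Omega$, choose
balls $B_\rho(z_j)\subset U_j$ with a common radius so small that
$|z_j|\ge2\rho$. Let $a_n=o$, and let $b_n=z_j$ for an index $j$ that
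minimizes $P(W_n\in U_j)$. Since $\sigma_{W_n}o=W_n$, the series in
Eq.~\eqref{eq:min} dominates the one in Eq.~\eqref{eq:hyp}.

Now let $f\in K_L$. By Lemma~\ref{lem:K}, we may apply
Lemma~\ref{lem:cluster} to $F_n=S_{W_1\dots W_n}f$ with $K=K_L$.
Fix an outcome for which it provides a function $g$. For each
$\omega\in\Gamma$, there is a subsequence along which
$F_{n-1}\to g$ and $F_n=S_{W_n}F_{n-1}\to S_\omega g$.
Since $\I(F_n)$ is monotone, it follows that
$\I(S_\omega g)=\lim\I(F_n)=\I(g)$. By Lemma~\ref{lem:I},
\begin{equation}\label{eq:fixed}
S_\omega g=g\qquad\mbox{for all }\omega\in\Gamma\,.
\end{equation}

If $|a|<|b|$, then the reflection that exchanges $a$ and $b$
moves the origin, and Eq.~\eqref{eq:fixed} gives $g(a)\ge g(b)$.
By continuity, $g$ is symmetric decreasing.

Since all polarizations fix $g$, the distance $\|F_n-g\|_\infty$ is
non-increasing by Eq.~\eqref{eq:basic}. As $g$ is a cluster point of
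$\{F_n\}$, this distance tends to zero. Moreover, $g=f^*$, because
$$
\|f^*-g\|_\infty=\|F_n^*-g^*\|_\infty\le\|F_n-g\|_\infty\to0\,.
$$
This proves Eq.~\eqref{eq:as} for $f\in K_L$.

We pass to all functions as in~\cite{BF}. The union of the compact sets
$K_1,K_2,\dots$ is dense in $\Cc(\XX)$, and so contains a countable
dense set $\mathcal D$. Almost surely, convergence holds for
every $h\in\mathcal D$. It then holds for every $f\in\Cc(\XX)$, since
\[
\|S_{W_1\dots W_n}f-f^*\|_\infty
\le\|S_{W_1\dots W_n}h-h^*\|_\infty+2\|f-h\|_\infty
\]
by Eq.~\eqref{eq:basic}.
\end{proof}

For Theorem~\ref{thm:iid}, we must recognize symmetric decreasing
functions from a smaller set of polarizations. The next lemma is
essentially~\cite[Lemma 4.3a]{BF}, and the first half of its proof
is taken from there.

\begin{lem}[Common fixed points]\label{lem:fixed}
Let $\Gamma\subset\Omega$, and assume that its set $G$ of limiting
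directions has dense orbits. Then every $g\in\Cc(\XX)$ that satisfies
Eq.~\eqref{eq:fixed} is symmetric decreasing.
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:fixed}, $g(\sigma_\omega x)\ge g(x)$ for
$\omega\in\Gamma$ and $x\in H^-_\omega$. We work in normal coordinates.
Let $u\in G$, choose $\omega_k=(r_k,u_k)\to(0,u)$ in $\Gamma$, and
let $x=(s,v)$ with $0<s<{\rm diam}\,\XX$ and $\langle v,u\rangle>0$.
The mirror of $\sigma_{\omega_k}$ meets the ray in direction $u_k$
at a right angle, at distance $r_k/2$ from~$o$. Therefore
$x\in H^-_{\omega_k}$ for large $k$, and
$\sigma_{\omega_k}x\to(s,\tau_uv)$. We obtain
$$
g(s,\tau_uv)\ge g(s,v)\,,
$$
which holds trivially also when $\langle v,u\rangle\le0$.
Since the orbits are dense, $g(s,v')\ge g(s,v)$ for all $v,v'$.
Thus $g(x)=\phi(|x|)$ for a continuous function $\phi$.

Dense orbits require $G\ne\emptyset$, so $\Gamma$ contains points
$\omega=(r,u)$ with $r$ arbitrarily small. For $s\ge r$, the reflection
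$\sigma_\omega$ takes $(s,u)$ to $(s-r,-u)$, and hence
$\phi(s-r)\ge\phi(s)$. Given $0\le t<s$, we apply this inequality
$\lfloor(s-t)/r\rfloor$ times and let $r\to0$ to find that
$\phi(t)\ge\phi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Let $\Gamma$ be the support of $\mu$. The terms of the series in
Eq.~\eqref{eq:min} are positive and do not depend on $n$, so it diverges.
The proof of Theorem~\ref{thm:main} now yields Eq.~\eqref{eq:fixed},
and $g$ is symmetric decreasing by Lemma~\ref{lem:fixed}.
The last two paragraphs of that proof apply unchanged.
\end{proof}

\noindent{\em Remark.}
We have in fact shown that Eq.~\eqref{eq:conclusion} holds for every
independent sequence that satisfies Eq.~\eqref{eq:min} for some set
$\Gamma$ as in Lemma~\ref{lem:fixed}. This statement contains both
theorems. Taking $\Gamma=B_\delta\setminus\{o\}$, we see for example
that Eq.~\eqref{eq:hyp} is needed only for $a_n=o$ and for
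sequences $\{b_n\}$ with finitely many values in one arbitrarily small
ball about the origin.

\end{document}
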